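# Dispersive and Coherent Release Fronts in General Krylov Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the release front of a Krylov chain without assuming a solvable tail or any asymptotic form for the Lanczos coefficients. For even, determinate spectral measures that obey a local Szegő condition, one logarithmic integral separates two behaviors. When it diverges, a deep cut acts as a spectral filter, uniformly in time. Each frequency leaves at a time of flight set by the growth of the Lanczos polynomials just above the real axis. If the local condition holds on the whole line, the front broadens without bound and approaches a universal profile, the distribution of $\omega^2$. When the integral converges, the front is rigid and coherent, as for the conformal tail. For smooth coefficients the transition occurs at $b_n\sim n^{1/3}$. A mass gap gives a relativistic profile, whatever the high-frequency decay. We also obtain the front of a dressed oscillator in thermal AdS$_2$ at every coupling, and show that a two-site model reproduces its escape probability with relative error $O(\lambda^2)$ at all depths and times.

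## I. Introduction

The Lanczos recursion turns the evolution of a seed operator into the motion of a particle on a half-line. The hopping amplitudes $b_n$ are fixed by the spectral measure $\mu$ of the seed [1,2]. The position of the particle is described by the cumulative occupation

$$\mathcal P_N(t)=\sum_{n=0}^N|\psi_n(t)|^2. \tag{1.1}$$

For large $N$, this probability stays near one for a long time and then drops. The shape of the drop is the release front.

Alishahiha [3] computed the front for a finite block attached to the exact conformal tail $b_j=\alpha\sqrt{j(j+2k-1)}$. At fixed $y=4Ne^{-2\alpha t}$, the occupation converges to a profile whose derivative is the squared modulus of a filtered emission amplitude. Such a front is *coherent*: its width in time stays finite, and different frequencies interfere in it. Tanhayi [4] then found a coherent front for the tail $b_j\propto\sqrt j$ and an Airy edge for constant hopping. Both papers use a closed-form tail propagator. The oscillator chain proposed in Ref. [3] as a physical realization has no such propagator, and its front was left open.

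Several related results do not need a solvable tail. Dymarsky [5] obtained the prefactor of complexity growth for correlators described by a bulk with a horizon. Mahapatra and Chowdhury [6] proved a velocity law for Szegő measures on finitely many bounded bands. Bessonov and Denisov [7] showed that travelling waves on Krein strings are governed by the Szegő integral $\int\log\rho\,d\omega/(1+\omega^2)$, which diverges for every exponentially decaying density. For slowly varying coefficients, the leading transit time $\sum_n1/(2b_n)$ is familiar from continuum and light-cone arguments [8,9]. These results do not give the front of a general unbounded chain.

Here we work directly with the spectral density $\rho$ and the Lanczos polynomials $P_n$, through

$$\mathcal I=\int_{\mathbb R}\frac{\log^+(1/\rho(\omega))}{(1+\omega^2)^2}\,d\omega,\qquad
\ell_N(z)=\frac12\log\sum_{n=0}^N|P_n(z)|^2. \tag{1.2}$$

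Our main result is a time-of-flight law for $\mathcal I=\infty$. The component at frequency $\omega$ crosses the cut at time $\ell_N(\omega+i\eta)/\eta$ for small $\eta$, and interference disappears. The law holds uniformly in time and resolves the front on the scale of its own width, which can be much smaller than the transit time. When $\log\rho$ is locally integrable on the whole line, it gives

$$\mathcal P_N(\tau_N+\sigma_Nu)\longrightarrow\mu\{\omega^2>u\},\qquad 1\ll\sigma_N\ll\tau_N, \tag{1.3}$$

with $\tau_N$ and $\sigma_N$ explicit in $b_1,\dots,b_N$. We complete the classification by showing that $\mathcal I<\infty$ gives a coherent front. That case is the counterpart of the travelling waves of Ref. [7], and it includes the conformal and square-root tails.

Section II states the assumptions and introduces an absorbing reference chain. Section III presents the two fronts. Section IV treats smooth and gapped tails, and Section V treats the AdS$_2$ oscillator. Section VI concludes. The proofs are completed in Appendices A and B.

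## II. Krylov dynamics and an absorbing reference

### A. Lanczos evolution and spectral assumptions

Let $d\mu=\rho\,d\omega$ be an even probability measure with finite moments. Its orthonormal polynomials and Krylov amplitudes satisfy

$$\omega P_n=b_{n+1}P_{n+1}+b_nP_{n-1},\qquad \psi_n(t)=\int P_n(\omega)e^{-i\omega t}\,d\mu. \tag{2.1}$$

Write $\Pi_N$ for the orthogonal projection in $L^2(\mu)$ onto polynomials of degree at most $N$. Then

$$\mathcal P_N(t)=\|\Pi_Ne^{-i\omega t}\|_\mu^2=1-\min_{\deg p\le N}\int|e^{-i\omega t}-p|^2\,d\mu. \tag{2.2}$$

We fix an arbitrary unit of frequency and make two assumptions.

1. The measure is determined by its moments. The Carleman condition $\sum_n1/b_n=\infty$ is sufficient.
2. There is an open set $\mathcal S$ with $\mu(\mathcal S)=1$ such that $\log\rho$ is integrable on every compact subset of $\mathcal S$.

The second assumption is the local Szegő condition. It allows gaps, band-edge singularities, isolated zeros and rough densities.

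### B. The absorbing reference chain

Define

$$\Gamma_0=1,\qquad\Gamma_N=1+\frac{b_N^2}{\Gamma_{N-1}}, \tag{2.3}$$

so that $b_{N+1}P_{N+1}(i)=i\Gamma_NP_N(i)$. Keep sites $0,\dots,N$ and replace the rest of the chain by the potential $-i\Gamma_N$ on site $N$. Terminations of this type are used in Refs. [10,11]. The characteristic polynomial of the truncated chain is proportional to

$$E_N(z)=\sqrt{\pi/\Gamma_N}\,\bigl[b_{N+1}P_{N+1}(z)+i\Gamma_NP_N(z)\bigr]. \tag{2.4}$$

Its zeros lie in the lower half-plane, and one of them is $-i$. Set $\rho_N=|E_N|^{-2}$ on the real line. Appendix A.1 recalls two facts from de Branges theory [12]. The polynomials $P_0,\dots,P_N$ are also orthonormal for $\rho_N$, and

$$\frac1\pi\int\frac{\rho(\omega)}{\rho_N(\omega)}\frac{d\omega}{1+\omega^2}=1. \tag{2.5}$$

Thus $\rho_N$ and $\rho$ share their moments through order $2N$. By Assumption 1, $\rho_N\,d\omega\to\mu$ weakly.

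For $t\ge0$ the truncated chain has amplitudes $\psi_n^{\rm abs}=\int P_ne^{-i\omega t}\rho_N\,d\omega$ and survival probability

$$\|\psi^{\rm abs}(t)\|^2=\int_t^\infty|a_N(s)|^2ds,\qquad a_N(s)=\frac1{\sqrt{2\pi}}\int\frac{e^{-i\omega s}}{E_N(\omega)}\,d\omega. \tag{2.6}$$

The polynomials $P_n/\sqrt2$, $n\le N$, are orthonormal for the weight $\rho+\rho_N$. Bessel's inequality for this weight gives

$$\sup_{t\ge0}\sum_{n=0}^N|\psi_n(t)-\psi_n^{\rm abs}(t)|^2\le2\int\frac{(\rho-\rho_N)^2}{\rho+\rho_N}\,d\omega\le2\|\rho-\rho_N\|_1. \tag{2.7}$$

If $\rho>0$ almost everywhere, the right side tends to zero (Appendix A.4). The occupation then becomes a survival probability, and backflow through the cut vanishes uniformly in time.

## III. The release front without a prescribed tail

### A. The time-of-flight law

For $\eta>0$, define

$$T_N^\eta(\omega)=\frac{\ell_N(\omega+i\eta)}{\eta}. \tag{3.1}$$

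*Under Assumptions 1 and 2, if $\mathcal I=\infty$, then*

$$\lim_{\eta\to0}\limsup_{N\to\infty}\ \sup_{t\ge0}\ \bigl\|\Pi_Ne^{-i\omega t}-\mathbf 1_{\{T_N^\eta>t\}}\,e^{-i\omega t}\bigr\|_\mu=0. \tag{3.2}$$

*In the same order of limits, and uniformly in $t\ge0$,*

$$\mathcal P_N(t)-\mu\{\omega:T_N^\eta(\omega)>t\}\longrightarrow0. \tag{3.3}$$

*Moreover, $\sup_{t\ge0}|\mathcal P_N(t+u)-\mathcal P_N(t)|\to0$ for every fixed $u>0$.*

The last statement excludes a front of finite width along any moving cut. Equation (3.2) identifies the state behind the cut: it is the original state restricted to the frequencies that have not yet arrived.

The proof, given in Appendix A.3, rests on two dual estimates. A normalized polynomial of degree at most $N$ grows off the real axis no faster than $e^{\ell_N(z)}$. The Cauchy transform of a vector orthogonal to all such polynomials decays like $e^{-\ell_N(z)}$. Comparison with $|e^{\pm izt}|$ then decides on which side of the cut each frequency lies. Divergence of $\mathcal I$ makes the time of flight increasingly convex in $\omega$, so the undecided frequencies have vanishing weight.

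### B. The universal dispersive front

Suppose that $\mathcal I=\infty$ and $\mathcal S=\mathbb R$. Define

$$\sigma_N=\ell_N(i)-\tfrac12\ell_N(2i),\qquad\tau_N=\ell_N(i)+\tfrac13\sigma_N. \tag{3.4}$$

*Then $\sigma_N\to\infty$, $\sigma_N/\tau_N\to0$, and*

$$\sup_{t\ge0}\Bigl|\mathcal P_N(t)-\mathcal F\Bigl(\frac{t-\tau_N}{\sigma_N}\Bigr)\Bigr|\longrightarrow0,\qquad\mathcal F(u)=\mu\{\omega^2>u\}. \tag{3.5}$$

To derive this, put $L_N=\log|E_N|$, write $L_N^\pm$ for its positive and negative parts, and let

$$s_N=\frac1\pi\int\frac{L_N^+(\xi)}{(1+\xi^2)^2}\,d\xi. \tag{3.6}$$

Appendix A.2 shows that $s_N\to\infty$, while $\int_JL_N^+$ stays bounded for every compact $J\subset\mathcal S$. It also shows that

$$\ell_N(x+iy)=\frac y\pi\int\frac{L_N^+(\xi)\,d\xi}{(\xi-x)^2+y^2}+O(1), \tag{3.7}$$

uniformly in $N$ on compact subsets of the upper half-plane. Since $L_N$ is even, we may symmetrize the kernel in $\xi$:

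$$\frac12\sum_\pm\frac1{(\xi\pm x)^2+y^2}=\frac1{1+\xi^2}+\frac{3x^2-y^2+1}{(1+\xi^2)^2}+O\bigl((1+\xi^2)^{-3}\bigr).$$

The mass in (3.6) escapes to infinity. The last term therefore contributes $o(s_N)$, and $s_N=o(\ell_N(i))$. Hence

$$\frac{\ell_N(x+iy)}y=\ell_N(i)+(3x^2-y^2+1)\,s_N+o(s_N).$$

Taking $x=0$, $y=2$ gives $\sigma_N\sim3s_N$. It follows that, locally uniformly in $\omega$,

$$T_N^\eta(\omega)=\tau_N+\sigma_N\bigl[\omega^2-\eta^2/3+o(1)\bigr]. \tag{3.8}$$

Equation (3.3) and the uniform continuity of $\mathcal F$ now give (3.5).

### C. The coherent front

Suppose instead that $\mathcal I<\infty$. For $\operatorname{Im}z>0$ define

$$\Phi(z)=\exp\left[\frac{z(1+z^2)}{2\pi i}\int\frac{\log\rho(\xi)\,d\xi}{(\xi^2-z^2)(1+\xi^2)}\right]. \tag{3.9}$$

Its boundary values satisfy $|\Phi|^2=\rho$ and $\Phi(-\omega)=\overline{\Phi(\omega)}$. Set

$$A(u)=\frac1{\sqrt{2\pi}}\int\Phi(\omega)e^{-i\omega u}d\omega,\qquad t_N=\ell_N(i)+\tfrac12\log4\pi.$$

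*Then $A$ is real, and*

$$\sup_{t\ge0}\Bigl|\mathcal P_N(t)-\int_{t-t_N}^\infty A(u)^2\,du\Bigr|\longrightarrow0. \tag{3.10}$$

The proof is in Appendix A.4. The squared-amplitude form of Ref. [3] thus survives without an exact tail. Together with Sec. III A, this shows that the front keeps a finite width if and only if $\mathcal I<\infty$.

We will also need the effect of reweighting. Let $w\rho$ be another probability density, with $w$ even and bounded above and below by positive constants. Let $D_w$ be the outer function of the upper half-plane with $|D_w|^2=w$ on the real line and $D_w(i)>0$. Appendix A.5 shows that (3.10) holds for $w\rho$ with the *same* times $t_N$ and with

$$\Phi\longmapsto D_w\Phi. \tag{3.11}$$

### D. The early and late edges

The dispersive profile obeys $-\mathcal F'(u)=\rho(\sqrt u)/\sqrt u$ for almost every $u>0$. If $\rho$ is continuous and positive at zero, its edges are

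$$1-\mathcal F(u)\sim2\rho(0)\sqrt u\quad(u\to0^+),\qquad\mathcal F(u)=2\int_{\sqrt u}^\infty\rho\,d\omega. \tag{3.12}$$

Low frequencies arrive first, and the high-frequency tail arrives last. This reverses the order in the conformal model, where short-time data fix the early edge and slow resonances fix the late edge [3].

The dispersive profile determines $\rho$. So does the coherent profile when $\rho$ decays exponentially. In that case $A$ is real-analytic, so $A^2$ fixes $A$ up to a sign, and hence fixes $|\Phi|^2$. No two distinct chains of this kind have fronts related by a time shift.

## IV. Release dynamics for smooth and gapped tails

### A. Smooth tails and the threshold $b_n\sim n^{1/3}$

Consider any positive sequence with $b_n\to\infty$ and

$$\sum_n\frac1{b_n}=\infty,\qquad\sum_n\Bigl|\frac1{b_{n+1}}-\frac1{b_n}\Bigr|<\infty,\qquad\sum_n\Bigl|\log\frac{b_{n-1}b_{n+1}}{b_n^2}\Bigr|<\infty. \tag{4.1}$$

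This class includes the conformal tail, $\alpha n/\log n$, and $\alpha n^\delta$ for $0<\delta\le1$, each with an arbitrary finite prefix. WKB asymptotics for such chains are well known [13]. Appendix B.1 derives the two facts we need: the assumptions hold with $\mathcal S=\mathbb R$, and for fixed $y>0$,

$$\ell_N(iy)=\sum_{n=1}^N\operatorname{arcsinh}\frac y{2b_n}+O(1). \tag{4.2}$$

By (3.7), $\sigma_N$ is bounded exactly when $s_N$ is, and by Appendix A.2 this happens exactly when $\mathcal I<\infty$. Expanding (4.2) shows that *the front is coherent if and only if $\sum_nb_n^{-3}<\infty$*. Otherwise (3.5) holds with

$$\sigma_N\sim\sum_{n=1}^N\frac1{16b_n^3},\qquad\tau_N=\sum_{n=1}^N\frac1{2b_n}+o(\sigma_N). \tag{4.3}$$

For $b_n=\alpha n^\delta$ beyond a finite prefix, the front is therefore coherent for $\delta>1/3$ and dispersive for $\delta\le1/3$. In the dispersive range we can read off the distribution of the depth $n$ at a fixed late time. Put $N_t=[2\alpha(1-\delta)t]^{1/(1-\delta)}$ and take $N=\lfloor N_t-uW_t\rfloor$ in (3.5). This gives

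$$\frac{N_t-n}{W_t}\ \xrightarrow{\ \text{in law}\ }\ \omega^2,\qquad
W_t=\begin{cases}\dfrac{N_t^{1-2\delta}}{8\alpha^2(1-3\delta)},&0<\delta<\frac13,\\[3mm]\dfrac{N_t^{1/3}\log N_t}{8\alpha^2},&\delta=\frac13,\end{cases} \tag{4.4}$$

where $\omega$ is distributed according to $\mu$.

On the spectral side, a density comparable to $e^{-|\omega|^\gamma}$ with $\gamma\ge1$ has a coherent front exactly when $\gamma<3$. This criterion needs no information about the smoothness or staggering of $b_n$.

### B. A mass gap

Suppose that $\rho$ vanishes on $(-m,m)$ and that Assumption 2 holds with $\mathcal S=\{|\omega|>m\}$. A thermal free massive field is an example. The gap forces $\mathcal I=\infty$, so the front is never coherent, even for a thermal high-frequency tail.

Appendix B.2 proves that, locally uniformly in the upper half-plane,

$$\frac{\ell_N(z)}{\tau_N^{(m)}}\longrightarrow\operatorname{Re}\sqrt{m^2-z^2},\qquad\tau_N^{(m)}=\frac{\ell_N(i)}{\sqrt{1+m^2}}. \tag{4.5}$$

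For $|\omega|>m$, the limit at $z=\omega+i\eta$ is asymptotic to $\eta|\omega|/\sqrt{\omega^2-m^2}$ as $\eta\to0$. Equation (3.3) then gives, for $u\ge0$,

$$\mathcal P_N\bigl(u\,\tau_N^{(m)}\bigr)\longrightarrow\mu\Bigl\{\frac{|\omega|}{\sqrt{\omega^2-m^2}}>u\Bigr\}. \tag{4.6}$$

Each frequency travels with the group velocity of a relativistic particle of mass $m$. The high-frequency decay of $\rho$ affects the distance $\tau_N^{(m)}$ but not this dispersion relation. Equation (4.6) is an unbounded analogue of the velocity law of Ref. [6].

## V. The matter-response chain of thermal AdS$_2$

Reference [3] couples an oscillator of frequency $\Omega_r>0$, with strength $\lambda$, to a scalar at the Breitenlohner–Freedman bound. It compares the resulting chain with a two-site block, of internal bond $b$ and interface $g$, attached to the $k=\frac12$ conformal tail. The two spectral densities are

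$$\rho_q=\frac{\alpha\lambda^2}{2N_q}\frac{\rho_{1/2}}{|\mathcal D_q|^2},\qquad\rho_{\rm two}=\frac{g^2b^2\rho_{1/2}}{|\mathcal D_2|^2},\qquad\rho_{1/2}=\frac1{2\alpha}\operatorname{sech}\frac{\pi\omega}{2\alpha}, \tag{5.1}$$

where $N_q$ normalizes $\rho_q$ and

$$\mathcal D_q=z^2-\Omega_r^2-\lambda^2h(z),\qquad\mathcal D_2=z^2-g^2z\,m^+(z)-b^2.$$

Here $h(z)=\Psi(\frac12-\frac{iz}{2\alpha})-\Psi(\frac12)$, with $\Psi$ the digamma function, and $m^+(z)=-i\int_0^\infty e^{izt}\operatorname{sech}(\alpha t)\,dt$. Both densities satisfy our assumptions and have $\mathcal I<\infty$.

### A. The front at arbitrary coupling

Put $z=ip$, with $\operatorname{Re}p\ge0$ and $p\ne0$. Then

$$-\frac{\mathcal D_q}p=p+\frac{\Omega_r^2}p+\sum_{n\ge0}\frac{\lambda^2}{(n+\frac12)[p+(2n+1)\alpha]},\qquad-\frac{\mathcal D_2}p=p+\frac{b^2}p+ig^2m^+(ip).$$

Both expressions have positive real part, and neither denominator vanishes at $z=0$. So $\mathcal D_q$ and $\mathcal D_2$ have no zeros in the closed upper half-plane, where both are asymptotic to $z^2$. The ratio $w=\rho_q/\rho_{\rm two}$ is therefore bounded above and below, with

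$$D_w=\frac\lambda{gb}\sqrt{\frac\alpha{2N_q}}\,\frac{\mathcal D_2}{\mathcal D_q}. \tag{5.2}$$

For the two-site chain, Ref. [3] shows that the occupation at $t=u+\log(4N)/2\alpha$ tends to $\int_u^\infty|A_2|^2$, where

$$A_2(u)=\sqrt{2\alpha y}\int_0^\infty g\,\xi_b(s)\,e^{\alpha s-\frac y2e^{2\alpha s}}ds,\qquad y=e^{-2\alpha u}. \tag{5.3}$$

The boundary amplitude $\xi_b$ has Fourier–Laplace transform $ib/\mathcal D_2$. The function $A_2$ is analytic, and it is real up to a constant phase.

The profile in (3.10) is strictly decreasing, so comparison of the two limits shows that $t_N-\log(4N)/2\alpha$ converges. By analyticity, $A$ is then a translate of $A_2$ up to a constant phase. Since (5.3) is a convolution in $u$, the rule (3.11) simply multiplies the transform of $\xi_b$ by $D_w$.

*For every $\lambda>0$, the oscillator chain therefore satisfies $\mathcal P_N^q(t)\to\mathcal F_q(y)$ at fixed $y=4Ne^{-2\alpha t}$, with $\mathcal F_q(0^+)=0$ and*

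$$\mathcal F_q'(y)=\frac{\alpha\lambda^2}{2N_q}\left|\int_0^\infty d_R(s)\,e^{\alpha s-\frac y2e^{2\alpha s}}ds\right|^2,\qquad d_R(s)=\int\frac{d\omega}{2\pi}\frac{e^{-i\omega s}}{\mathcal D_q(\omega)}. \tag{5.4}$$

The emission history of the prescribed-tail model is replaced by the retarded propagator of the oscillator.

### B. Uniform matching with the two-site sector

Take the parameters that match the leading pole in Ref. [3]:

$$g^2=\lambda^2B,\qquad b^2=\Omega_r^2+\lambda^2\operatorname{Re}\bigl[h(\Omega_r)-B\Omega_rm^+(\Omega_r)\bigr],\qquad B=\frac\alpha{\Omega_r}\sinh\frac{\pi\Omega_r}{2\alpha}.$$

Then $\mathcal D_2-\mathcal D_q=\lambda^2R$, where

$$R(\omega)=h(\omega)-B\omega m^+(\omega)-\operatorname{Re}\bigl[h(\Omega_r)-B\Omega_rm^+(\Omega_r)\bigr].$$

On the real line, $\operatorname{Im}h=-\frac\pi2\tanh\frac{\pi\omega}{2\alpha}$ and $\operatorname{Im}m^+=-\pi\rho_{1/2}$. These relations and $R(-\omega)=\overline{R(\omega)}$ give $R(\pm\Omega_r)=0$. Since $R$ is smooth and grows logarithmically, $|R|\le C|\omega^2-\Omega_r^2|$.

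We also have $|\omega^2-\Omega_r^2|\le|\mathcal D_q|+\lambda^2|h|$. Near $\pm\Omega_r$, the last term is at most $C|\operatorname{Im}\mathcal D_q|$. Elsewhere it is at most $\frac12|\omega^2-\Omega_r^2|$ for small $\lambda$. Hence $|R|\le C|\mathcal D_q|$, and $\mathcal D_2/\mathcal D_q=1+O(\lambda^2)$ uniformly on the real line.

Both densities are normalized, so $\rho_q/\rho_{\rm two}=1+O(\lambda^2)$ uniformly as well. We now use the minimum principle (2.2), as Ref. [6] does for reweighted measures. At fixed $\Omega_r$ and $\alpha$, it yields

$$\sup_{N\ge0,\ t>0}\left|\frac{1-\mathcal P_N^q(t)}{1-\mathcal P_N^{\rm two}(t)}-1\right|=O(\lambda^2). \tag{5.5}$$

The fixed-depth matching of Ref. [3] thus extends to all depths and times, including the whole release window.

## VI. Conclusions

We have classified the release fronts of even, determinate measures that obey a local Szegő condition. The coherent front of the conformal model persists exactly when $\mathcal I<\infty$. Otherwise the cut becomes a spectral filter, and the front is a distribution of times of flight. That distribution is quadratic in frequency when the local condition holds on the whole line, and relativistic in the presence of a mass gap. The AdS$_2$ oscillator lies in the coherent class at every coupling.

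Our limit theorems give no rate of convergence in $N$. They also do not cover singular spectrum or densities that violate Assumption 2, although (2.7) still tends to zero whenever $\rho>0$ almost everywhere.

## Appendix A: Spectral projection and the two fronts

We write $z=x+iy$, and $\langle f\rangle_z$ denotes the Poisson integral of $f$ at $z$. Constants $c,C>0$ are independent of $N$ and $t$. Standard facts about Hardy spaces and outer functions are taken from Ref. [14].

### 1. Kernel identities

Let $N\ge1$, $E=E_N$ and $E^*(z)=\overline{E(\bar z)}$. The ratio $P_{N+1}/P_N$ is real on the real axis and maps the upper half-plane into itself. Consecutive polynomials have no common zero, so all zeros of $E$ lie below the axis. The Christoffel–Darboux formula reads

$$\mathsf K(z,\zeta)\equiv\sum_{n=0}^NP_n(z)\overline{P_n(\zeta)}=\frac{E(z)\overline{E(\zeta)}-E^*(z)\overline{E^*(\zeta)}}{2\pi i(\bar\zeta-z)}. \tag{A1}$$

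For $\deg p\le N$ and $\operatorname{Im}\zeta>0$,

$$\int p\,\overline{\mathsf K(\omega,\zeta)}\,\rho_N\,d\omega=\int\frac{p(\omega)\,d\omega}{2\pi i(\omega-\zeta)}\left[\frac{E(\zeta)}{E(\omega)}-\frac{E^*(\zeta)}{E^*(\omega)}\right]=p(\zeta),$$

where the first term is closed above and the second below. Taking $p=P_j$ proves orthonormality for $\rho_N$.

Since $E^*(i)=0$, Eq. (A1) gives

$$\mathsf K(i,i)=\frac{|E(i)|^2}{4\pi},\qquad\frac{|\mathsf K(\omega,i)|^2}{\mathsf K(i,i)}=\frac{|E(\omega)|^2}{\pi(1+\omega^2)}. \tag{A2}$$

Integrating the second identity against $\mu$ proves (2.5).

For $t\ge0$, we have $\int e^{-i\omega t}d\omega/E^*=0$. Consequently $\int b_{N+1}P_{N+1}e^{-i\omega t}\rho_N\,d\omega=-i\Gamma_N\psi_N^{\rm abs}$, which is the absorbing boundary condition. The loss rate is $2\Gamma_N|\psi_N^{\rm abs}|^2$. It equals $|a_N|^2$ because $P_N=(E-E^*)/(2i\sqrt{\pi\Gamma_N})$. Finally, $a_N$ has unit norm and vanishes at negative times. This proves (2.6).

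### 2. Logarithmic bounds

Put $\kappa_N=\sqrt{\rho/\rho_N}$, so that $\langle\kappa_N^2\rangle_i=1$ by (2.5). We have

$$L_N^-=\tfrac12\log^+\rho_N\le\tfrac12\rho_N,\qquad L_N^+\le\log^+\kappa_N+\tfrac12\log^+(1/\rho). \tag{A3}$$

Hence $\int_JL_N^+$ is bounded for each compact $J\subset\mathcal S$, and $s_N$ is bounded if $\mathcal I<\infty$. Jensen's inequality gives

$$\langle L_N^-\rangle_z\le\tfrac12\log\bigl(1+\langle\rho_N\rangle_z\bigr)\le\tfrac12\log\Bigl(1+\frac1{\pi y}\Bigr). \tag{A4}$$

The polynomial $E$ is outer, so $\log|E(z)|=\langle L_N\rangle_z$. Equation (A1) gives

$$e^{2\ell_N(z)}=\frac{|E(z)|^2\,(1-|E^*(z)/E(z)|^2)}{4\pi y},$$

and Schwarz's lemma gives $|E^*/E|\le|z-i|/|z+i|$. Together with (A4), these prove (3.7).

Now suppose $\mathcal I=\infty$. For continuous $v$ with $1\le v\le M$, we have $2L_N^+\ge\log v-v\rho_N$. Weak convergence yields

$$\liminf_N2\pi s_N\ge\int\frac{\log v-v\rho}{(1+\xi^2)^2}\,d\xi.$$

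By bounded approximation, this also holds for $v=\min\{M,\max(1,1/\rho)\}$, for which $v\rho\le1+\rho$. Letting $M\to\infty$ shows that $s_N\to\infty$.

### 3. Derivation of the time-of-flight law

*The local time of flight.* Fix compact sets $J_0\subset\operatorname{int}J$ and $J\subset\mathcal S$, both finite unions of intervals. Let $G_N$ be the outer function with $\log|G_N|=L_N^+\mathbf 1_{J^c}$ on the real line. For $x\in J_0$ define

$$T_N(x)=\frac1\pi\int_{J^c}\frac{L_N^+(\xi)}{(\xi-x)^2}\,d\xi.$$

In this integral $(\xi-x)^2$ is comparable to $1+\xi^2$. Also, $\int_JL_N^+$ is bounded and $s_N\to\infty$. For large $N$ and $x\in J_0$ we therefore have

$$T_N''(x)\ge cs_N,\qquad0\le yT_N(x)-\log|G_N(x+iy)|\le C_1y^3s_N. \tag{A5}$$

Equation (3.7) then gives

$$|T_N^\eta-T_N|\le C_1\eta^2s_N+O_\eta(1)\quad\text{on }J_0. \tag{A6}$$

Fix $\epsilon>0$ and an interval $I\subset J_0$. Let $t\ge0$ depend on $N$ in any way. We claim that, along any sequence $N\to\infty$:

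- (a) if $T_N\ge t+\epsilon s_N$ on $I$, then $\|(1-\Pi_N)\mathbf 1_Ie^{-i\omega t}\|_\mu\to0$;
- (b) if $T_N\le t-\epsilon s_N$ on $I$, then $\|\Pi_N\mathbf 1_Ie^{-i\omega t}\|_\mu\to0$.

For $\phi\in C_c^\infty(\operatorname{int}I)$, we use the almost analytic extension [15]

$$\tilde\phi(z)=\chi(y)\bigl[\phi(x)+iy\phi'(x)-\tfrac12y^2\phi''(x)\bigr].$$

Here $\chi$ is a smooth cutoff equal to one near zero and supported in $|y|\le y_0\le1$, with $C_1y_0^2\le\epsilon/2$. It satisfies $|\bar\partial\tilde\phi|\le C_\phi y^2$.

*Proof of (a).* Let $f$ be a unit vector in $L^2(\mu)$ with $\Pi_Nf=0$, and set

$$\mathcal C(z)=\int\frac{\bar f(\xi)\,d\mu(\xi)}{\xi-z}.$$

The polynomial $q(z)=E(z)/(z+i)$ has degree $N$, and $\|q\|_\mu=\sqrt\pi$ by (2.5). Since $f$ is orthogonal to $[q(\xi)-q(z)]/(\xi-z)$,

$$|q(z)\,\mathcal C(z)|=\left|\int\frac{q\bar f\,d\mu}{\xi-z}\right|\le\frac{\sqrt\pi}{|y|}.$$

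By (A4), $|E(z)|\ge c\sqrt y\,|G_N(z)|$ for $0<y\le1$. In the lower half-plane we use $q^*$ in place of $q$. With (A5), this gives

$$|\mathcal C(z)|\le C|y|^{-3/2}\exp\bigl[-|y|T_N(x)+C_1|y|^3s_N\bigr]$$

for $x\in I$ and $0<|y|\le1$. The Cauchy–Pompeiu formula now yields

$$\left|\int\phi\,e^{-i\omega t}\bar f\,d\mu\right|=\frac1\pi\left|\iint\bar\partial\tilde\phi\;e^{-izt}\,\mathcal C(z)\,dx\,dy\right|\le C_\phi'\int_0^{y_0}y^{1/2}e^{-\epsilon s_Ny/2}\,dy\longrightarrow0.$$

The bound is uniform in $f$, so $\|(1-\Pi_N)\phi e^{-i\omega t}\|_\mu\to0$. Approximating $\mathbf 1_I$ by such $\phi$ in $L^2(\mu)$ proves (a).

*Proof of (b).* Let $D_J$ be the bounded outer function with $|D_J|^2=\min(\rho,1)$ on $J$ and $|D_J|=1$ on the rest of the line. It exists by Assumption 2. Take a polynomial $p$ with $\deg p\le N$ and $\|p\|_\mu=1$, and put $F=pD_J/G_N$.

On $J$ we have $|F|^2\le|p|^2\rho$, and off $J$ we have $|F|^2\le|p|^2\rho_N$. Both bounds have integral one. Since $F$ belongs to the Smirnov class, it lies in $H^2$, with $\|F\|_2^2\le2$. Thus $|F(z)|\le(2\pi y)^{-1/2}$, and (A5) gives

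$$|p(z)D_J(z)|\le(2\pi y)^{-1/2}e^{yT_N(x)}.$$

Green's formula in the upper half-plane yields

$$\left|\int\phi\,e^{i\omega t}pD_J\,d\omega\right|=2\left|\iint_{y>0}\bar\partial\tilde\phi\;e^{izt}pD_J\,dx\,dy\right|\le C_\phi'\int_0^{y_0}y^{3/2}e^{-\epsilon s_Ny}\,dy\longrightarrow0.$$

The left side is the modulus of the $L^2(\mu)$ inner product of $p$ with $f_\phi e^{-i\omega t}$, where $f_\phi=\overline{\phi D_J}/\rho$. Hence $\|\Pi_Nf_\phi e^{-i\omega t}\|_\mu\to0$.

The map $\phi\mapsto f_\phi$ is bounded from $L^2(I,d\omega)$ to $L^2(I,\mu)$. Its range is dense because $D_J\ne0$ almost everywhere. Approximating $\mathbf 1_I$ by the functions $f_\phi$ proves (b).

*Assembly.* Fix $\eta$ and put $\epsilon=2C_1\eta^2$. Choose a sequence of pairs $(N,t)$ that realizes the limit superior in (3.2). Divide $J_0$ into

$$X_+=\{T_N\ge t+\epsilon s_N\},\qquad X_-=\{T_N\le t-\epsilon s_N\},$$

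and a remainder $X_0$. By the convexity bound in (A5), each of $X_\pm$ consists of a bounded number of intervals, and $X_0$ has length at most $C\eta$.

Pass to a subsequence along which all endpoints converge. Apply (a) and (b) to compact subintervals of the interiors of the limiting intervals, and then exhaust those interiors. This gives

$$\|(1-\Pi_N)\mathbf 1_{X_+}e^{-i\omega t}\|_\mu\to0,\qquad\|\Pi_N\mathbf 1_{X_-}e^{-i\omega t}\|_\mu\to0.$$

By (A6), $T_N^\eta>t$ on $X_+$ and $T_N^\eta<t$ on $X_-$ for large $N$. The limit superior in (3.2) is therefore at most

$$2\Bigl[\mu(J_0^c)+\sup_{|X|\le C\eta}\mu(X)\Bigr]^{1/2}.$$

Let $\eta\to0$, using the absolute continuity of $\mu$, and then let $J_0$ exhaust $\mathcal S$. This proves (3.2) and (3.3).

For fixed $u$ and large $N$, the set $\{t<T_N^\eta\le t+u\}$ lies in $X_0\cup J_0^c$, whatever the value of $t$. This proves the last statement of Sec. III A.

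### 4. Derivation of the coherent limit

Assume first only that $\rho>0$ almost everywhere. We adapt an argument of Rakhmanov and of Máté, Nevai and Totik for the unit circle [16]. For bounded continuous $v\ge0$, Hölder's inequality gives

$$\langle(v\rho)^{1/4}\rangle_i^2\le\langle\kappa_N\rangle_i\,\langle v\rho_N\rangle_i^{1/2}.$$

Let $N\to\infty$, approximate $v=\min(1/\rho,M)$ boundedly, and let $M\to\infty$. The result is $\liminf\langle\kappa_N\rangle_i\ge1$. Since $\langle\kappa_N^2\rangle_i=1$,

$$\langle(\kappa_N-1)^2\rangle_i\longrightarrow0. \tag{A7}$$

Thus $\rho_N\to\rho$ locally in measure. Both are probability densities, so $\|\rho_N-\rho\|_1\to0$.

Now assume $\mathcal I<\infty$. The functions $\log^+\kappa_N$ and $\log^+\rho_N$ are bounded in $L^2$ of the finite measure $(1+\xi^2)^{-2}d\xi$. By (A3), $L_N$ is uniformly integrable for this measure. Hence

$$\int\frac{|\log\rho_N-\log\rho|}{(1+\xi^2)^2}\,d\xi\longrightarrow0. \tag{A8}$$

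Because $E_N$ is outer and $L_N$ is even,

$$\log E_N(z)=\frac1{\pi i}\int\frac{zL_N(\xi)\,d\xi}{\xi^2-z^2}$$

up to an imaginary constant. Insert the identity

$$\frac z{\xi^2-z^2}=\frac z{1+\xi^2}+\frac{z(1+z^2)}{(\xi^2-z^2)(1+\xi^2)}. \tag{A9}$$

By (A2), $\log|E_N(i)|=t_N$. Therefore $1/E_N=e^{izt_N}\Phi_N$ up to a constant phase, where $\Phi_N$ is (3.9) with $\rho_N$ in place of $\rho$.

Restrict to $|\omega|\le M$, and split the integral defining the phase of $\Phi_N$ at $|\xi|=2M$. By (A8), the outer part converges uniformly. The inner part is a Hilbert transform of functions converging in $L^1$, so it converges in measure by Kolmogorov's weak-type inequality.

The moduli $|\Phi_N|=\sqrt{\rho_N}$ converge in $L^2$, so $\Phi_N\to\Phi$ in $L^2$. Plancherel's theorem, with (2.6) and (2.7), proves (3.10).

### 5. Reweighting

Let $\mathsf K^{(\theta)}$ be the kernel (A1) for the weight $w^\theta\rho$, $0\le\theta\le1$. These weights are determinate, and $\kappa_N$ does not depend on their normalization. Differentiating the inverse Gram matrix and using (A2) gives

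$$\frac d{d\theta}\log\mathsf K^{(\theta)}(i,i)=-\langle\kappa_{N,\theta}^2\log w\rangle_i.$$

The right side is bounded by $\|\log w\|_\infty$. By (A7), it tends to $-\langle\log w\rangle_i=-2\log D_w(i)$. Integration over $\theta$ shows that reweighting shifts $t_N$ by $-\log D_w(i)+o(1)$.

By (A9), reweighting multiplies $\Phi$ by $D_w(z)\,e^{iz\log D_w(i)}$. The two translations cancel, which proves (3.11).

## Appendix B: Polynomial growth for smooth and gapped tails

### 1. Smooth tails

Put $c_n=\sqrt{b_nb_{n+1}}$ and $p_n=\sqrt{c_n}\,P_n$. For $n\ge2$ the recursion becomes

$$\beta_{n+1}p_{n+1}+\beta_np_{n-1}=\frac z{c_n}p_n,\qquad\beta_n=\Bigl(\frac{b_n^2}{b_{n-1}b_{n+1}}\Bigr)^{1/4}. \tag{B1}$$

By (4.1), the sequences $\beta_n-1$, $1/c_n-1/b_n$ and $1/c_{n+1}-1/c_n$ are absolutely summable. The ratios $b_{n+1}/b_n$ are bounded above and below.

On the imaginary axis, write $p_n(iy)=i^nq_n$ with $q_n>0$. Then

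$$\beta_{n+1}q_{n+1}=\frac y{c_n}q_n+\beta_nq_{n-1}.$$

The sequence $\Lambda_n=\exp\sum_{j<n}\operatorname{arcsinh}(y/2c_j)$ satisfies this recursion up to a summable relative error. All coefficients are positive, so induction bounds $q_n/\Lambda_n$ above and below. The Christoffel–Darboux formula gives $e^{2\ell_N(iy)}=b_{N+1}|P_N(iy)P_{N+1}(iy)|/y$, which proves (4.2). The same bounds show that $\Gamma_N$ is comparable to $b_{N+1}$.

For real $\omega$ in a compact set and large $n$, the form

$$Q_n=p_n^2+p_{n-1}^2-\frac\omega{c_n}p_np_{n-1}$$

is comparable to $p_n^2+p_{n-1}^2$. It would be conserved by (B1) if $\beta_n=1$ and $c_n$ were constant. Hence $Q_{n+1}/Q_n-1$ is uniformly summable, and $Q_n$ is bounded above and below.

It follows from (2.4) that $\rho_N$ is bounded above and below on compact sets, uniformly in $N$. The weak convergence $\rho_N\,d\omega\to\mu$ uses only determinacy. So $\mu$ is absolutely continuous with the same local bounds, and Assumption 2 holds with $\mathcal S=\mathbb R$.

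### 2. A gapped spectrum

Equation (3.7) gives $\ell_N(i)\ge s_N-O(1)\to\infty$. By (3.7) and Harnack's inequality, every subsequence of $\ell_N/\ell_N(i)$ has a further subsequence that converges locally uniformly in the upper half-plane. The limit $v$ is positive and harmonic, with $v(i)=1$. It vanishes continuously on $\mathcal S$, because $L_N^+$ is locally bounded in $L^1$ there.

The Christoffel–Darboux formula also gives

$$e^{2\ell_N(z)}=\frac{|P_N(z)|^2}y\operatorname{Im}\frac{b_{N+1}P_{N+1}(z)}{P_N(z)}.$$

The last factor is positive and harmonic, and it equals $\Gamma_N$ at $z=i$. By Harnack's inequality, the subharmonic functions

$$v_N(z)=\frac{\log|P_N(z)|+\frac12\log\Gamma_N}{\ell_N(i)}$$

converge off the real axis to $v$, extended evenly in $y$. They are locally bounded above, since $|P_N(x+iy)|$ increases with $|y|$. They therefore converge in $L^1_{\rm loc}(\mathbb C)$ to a subharmonic extension of $v$ [17].

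The polynomial $P_N$ has at most one zero in the gap, so the Riesz mass of $v_N$ there tends to zero. Thus $v$ is harmonic across $(-m,m)$ and bounded near $\pm m$.

The map $z=m\sin\zeta$ sends the strip $|\operatorname{Re}\zeta|<\pi/2$ onto the plane slit along $|x|\ge m$. It turns $v$ into a nonnegative harmonic function that vanishes on the edges of the strip. The two exceptional boundary points are removable, since $v$ is bounded near them.

Such a function is a combination of $\cos(\operatorname{Re}\zeta)\,e^{\pm\operatorname{Im}\zeta}$. Evenness in $y$ selects $\operatorname{Re}\cos\zeta$, so

$$v(z)=\frac{\operatorname{Re}\sqrt{m^2-z^2}}{\sqrt{1+m^2}}.$$

The limit does not depend on the subsequence, which proves (4.5).
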